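\documentclass[11pt]{amsart}

\usepackage{mathtools,amssymb}
\usepackage[margin=1.2in]{geometry}

\def\eps{\epsilon}
\def\lam{\lambda}
\newcommand{\avg}{\overline{\alpha}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{conj}{Conjecture}

\begin{document}
\title[The mean and variance of the size of independent sets]{On the mean and variance of the size of independent sets in triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to an additive error of $o_d(1)\,n/d$, how small the average size of an independent set can be in a triangle-free graph on $n$ vertices with average degree $d$. The answer is $(\log d-\log\log d+o_d(1))\,n/d$. This sharpens a theorem of Davies, Jenssen, Perkins, and Roberts, who found the leading term for graphs of maximum degree $d$. We also show that the size of a uniformly random independent set in such a graph has variance at least $(1+o_d(1))\,n/d$. The constant $1$ is optimal, and the best previous bound had order $n\log d/d^2$.

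The two results follow from one inequality between the mean and the variance of the hard-core model, which holds for all triangle-free graphs and does not involve the degrees. It gives sharp bounds on both quantities at every fugacity $\lam=o(\log d)$. Finally we show that the variance bound fails once $\lam$ is much larger than $\log^2 d/\log\log d$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Independent sets in triangle-free graphs}

Shearer~\cite{She83}, refining work of Ajtai, Koml\'os, and Szemer\'edi~\cite{AKS80}, showed that a triangle-free graph with $n$ vertices and average degree $d$ contains an independent set of size $(\log d-1+o_d(1))\,n/d$. (All logarithms are natural, and $o_d(1)$ stands for a quantity that vanishes as $d\to\infty$, uniformly over the graphs in question.) Davies, Jenssen, Perkins, and Roberts~\cite{DJPR18} proved that if $d$ is the maximum degree, then even the \emph{average} size of an independent set is at least $(1+o_d(1))\frac{\log d}{d}n$, and that the leading constant is optimal. They report that Shearer had also found this lower bound, in unpublished work.

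Their bound is not sharp beyond the leading term. With the best choice of parameters it reads $(\log d-2\log\log d+O(1))\,n/d$, whereas in a random graph the average size is $(W(d)+o_d(1))\,n/d$. Here $W$ is the Lambert function, the inverse of $y\mapsto ye^y$ on $[0,\infty)$, and
\[ W(d)=\log d-\log\log d+o_d(1). \]
Buys, van den Heuvel, and Kang~\cite{BHK25} conjectured the lower bound $\frac{W(d)-W(2)}{d-2}n$ for triangle-free graphs of average degree $d$, which is about $0.85\,n/d$ below the value for a random graph. We show that the value for a random graph is itself the right answer.

\begin{theorem}\label{thm:mean}
Let $G$ be a triangle-free graph on $n$ vertices with average degree at most $d$, and write $\cI(G)$ for its family of independent sets. Then
\[ \frac{1}{|\cI(G)|}\sum_{I\in\cI(G)}|I|\ \ge\ \left(W(d)-O\Big(\frac{\log\log d}{\log d}\Big)\right)\frac nd . \]
Moreover, there are triangle-free graphs of maximum degree at most $d$ for which the left-hand side is $(W(d)+o_d(1))\,n/d$.
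\end{theorem}

Theorem~\ref{thm:mean} is new even for regular graphs. For the logarithm of the \emph{number} of independent sets, a lower bound that is sharp up to $O(n/d)$ was proved in~\cite{BHK25} and extended by Davies~\cite{Dav26}. Such a bound cannot be differentiated to give one on the average size. The bounds on the average size in terms of the degree sequence in~\cite{DSST26,DST25} concern averages that are strongly weighted towards small sets.

We reach Theorem~\ref{thm:mean} by studying the variance, a problem raised in~\cite[Section~5]{DJPR18}.

\begin{theorem}\label{thm:var}
Let $G$ be a triangle-free graph on $n$ vertices with average degree at most $d$, and let $I$ be uniformly distributed on $\cI(G)$. Then
\[ \var(|I|)\ \ge\ (1+o_d(1))\frac nd . \]
The constant $1$ cannot be increased.
\end{theorem}

Extremal questions for this variance were studied by Davies, Sandhu, and Tan~\cite{DST25} and by Zhang and Xu~\cite{ZX26}. The latter found the minimum over all graphs of maximum degree $d$, which is $n/(d+2)^2$, and gave a lower bound of order $n\log d/d^2$ in the triangle-free case. Theorem~\ref{thm:var} improves on this by a factor of order $d/\log d$.

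We also find that few independent sets fall noticeably below the bound of Theorem~\ref{thm:mean}.

\begin{cor}\label{cor:tail}
There is $\zeta=\zeta(d)=O(\log\log d/\log d)$ such that, with $G$ and $I$ as in Theorem~\ref{thm:var}, for every $\theta>0$,
\[ \Pr\Big[\,|I|\le (W(d)-\zeta-\theta)\frac nd\,\Big]\le \exp\Big(-\frac{\theta^2 n}{2d}\Big). \]
\end{cor}

\subsection{The hard-core model}

The \emph{hard-core model} on $G$ at fugacity $\lam$ gives each $I\in\cI(G)$ probability $\lam^{|I|}/P_G(\lam)$, where $P_G(\lam)=\sum_{I\in\cI(G)}\lam^{|I|}$. The uniform distribution is the case $\lam=1$. We write $\avg_G(\lam)$ and $\var_G(\lam)$ for the mean and variance of $|I|$, so that
\begin{equation}\label{eq:derivs}
\avg_G(\lam)=\lam\,(\log P_G)'(\lam),\qquad \var_G(\lam)=\lam\,\avg_G'(\lam).
\end{equation}
The ratio $\avg_G(\lam)/n$ is the \emph{occupancy fraction}. All of our lower bounds come from the following inequality.

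\begin{theorem}\label{thm:key}
Let $G$ be a triangle-free graph on $n\ge1$ vertices, let $\lam>0$, and put $L=\log\big(\lam n/\avg_G(\lam)\big)$. Then
\[ \var_G(\lam)\ \ge\ \frac{\avg_G(\lam)}{1+L+6\lam\log(7+L/\lam)} . \]
\end{theorem}

By \eqref{eq:derivs} this is a differential inequality for $\avg_G$. If we drop the last term in the denominator, then the functions $\lam\mapsto W(\lam d)\,n/d$ satisfy it with equality, one for each $d$. The average degree enters only through the behavior near $\lam=0$, which selects one of these functions. To state what integration gives, let
\[ \psi(z)=z\log(7+1/z), \]
an increasing function that tends to $0$ as $z\to0$.

\begin{theorem}\label{thm:general}
There is an absolute constant $C$ for which the following holds. Let $G$ be a triangle-free graph on $n$ vertices with average degree at most $d$, where $d\ge3$. For $\lam>0$ put $w=W(\lam d)$ and
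\[ \eta=C\Big(\frac{\log^2d}{d}+\frac{\psi(\lam/w)}{1+w}\Big). \]
Then
\begin{equation}\label{eq:general}
\avg_G(\lam)\ge e^{-\eta}\,w\,\frac nd
\qquad\text{and}\qquad
\var_G(\lam)\ge \frac{e^{-2\eta}}{1+6\psi(\lam/w)}\cdot\frac{w}{1+w}\cdot\frac nd .
\end{equation}
In particular, if $\lam=o(\log d)$ then
\[ \avg_G(\lam)\ge (w+o_d(1))\frac nd\qquad\text{and}\qquad \var_G(\lam)\ge(1+o_d(1))\frac{w}{1+w}\cdot\frac nd . \]
\end{theorem}

At $\lam=\log d$ the first bound in \eqref{eq:general} is $(\log d-O(1))\,n/d$, within $O(n/d)$ of Shearer's bound on the largest independent set.

We prove Theorem~\ref{thm:key} in Section~\ref{sec:variance} and derive the other lower bounds in Section~\ref{sec:occupancy}. The matching examples are in Section~\ref{sec:random}. In Section~\ref{sec:large} we show that the range of $\lam$ for the variance is optimal up to the power of $\log d$, and discuss what remains open.

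\section{Lower bounds on the variance}\label{sec:variance}

For an independent set $J$ of a graph $H$, let $H_J$ be the graph obtained by deleting $J$ and all its neighbors, and abbreviate $H_{\{v\}}$ to $H_v$. The vertices of $H_J$ are exactly those that can be added to $J$, and we call them \emph{free}. In the hard-core model on $H$ at fugacity $\sigma\ge0$, a vertex $v$ of $H$ is free with probability
\[ \phi_v(H,\sigma)=\frac{P_{H_v}(\sigma)}{P_H(\sigma)}>0. \]
We set $\phi_v(H,\sigma)=0$ if $v$ is not a vertex of $H$. We will often use the identity $P_H'=\sum_{v\in H}P_{H_v}$.

Throughout this section $G$ and $\lam$ are fixed, and $I$ is drawn from the hard-core model on $G$ at fugacity $\lam$. Define
\[ u=\E|V(G_I)|,\qquad D=\frac{2\E|E(G_I)|}{u}. \]
Thus $D$ is the average number of free neighbors of a free vertex. We have $u=P_G'(\lam)/P_G(\lam)=\avg_G(\lam)/\lam$, and so $L=\log(n/u)>0$.

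The first step bounds the variance in terms of $D$. The argument goes back to Ginibre's bound on the compressibility of a gas~\cite{Gin67}. A version with the maximum degree of $G$ in place of $D$ appears in~\cite{ZX26}.

\begin{lemma}\label{lem:ginibre}
For any graph $G$ we have $\var_G(\lam)\ge \avg_G(\lam)/(1+\lam(D+1))$.
\end{lemma}

\begin{proof}
Write $N=|I|$, $F=|V(G_I)|$ and $\avg=\E N=\lam u$. Counting independent sets with one or two marked vertices gives
\[ \E[N(N-1)]=\lam\E[NF]=\lam^2\E\big[F^2-F-2|E(G_I)|\big]. \]
Let $T=N-\lam F$. Then $\E T=0$ and $\E[NT]=\avg$, and
\[ \E T^2=\avg-\lam\E[NF]+\lam^2\E F^2=\avg+\lam^2u(D+1)=\avg\,(1+\lam(D+1)). \]
The Cauchy--Schwarz inequality gives $\avg^2=\big(\E[(N-\avg)T]\big)^2\le\var(N)\E T^2$.
\end{proof}

The main step is an upper bound on $D$.

\begin{prop}\label{prop:degree}
If $G$ is triangle-free, then $D\le L/\lam+4+2\log(1+2D)$.
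\end{prop}

Applying Jensen's inequality in the neighborhood of a single vertex gives only $D\le L/\log(1+\lam)$, which loses a constant factor at $\lam=1$. To avoid the loss we reveal a random part of $I$ and follow the expected logarithm of the partition function of what remains. We bound this function from below in terms of its own first two derivatives. The resulting differential inequality links $D$, which is seen when all of $I$ is revealed, to $L$, which is seen when none of it is.

\subsection{Two inequalities for triangle-free graphs}

The absence of triangles is used only in the next two lemmas. The first is a weighted form of~\cite[Theorem~4]{DJPR18}, which is the case of constant weights. We do not claim it as new: see~\cite{Dav26} for closely related multivariate bounds and~\cite{BDL26} for entropy bounds of the same shape. We include a short proof based on the local argument of~\cite{DJPR18}.

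\begin{lemma}\label{lem:meanfield}
Let $H$ be triangle-free, let $\sigma>0$, and let $(a_v)_{v\in H}$ be positive reals. Then
\[ \log P_H(\sigma)\ge\sum_{v\in H}a_v\Big(1+\log\frac{\log(1+\sigma)}{a_v}\Big)-\sum_{vx\in E(H)}a_va_x . \]
\end{lemma}

\begin{proof}
We may assume that $H$ has $m\ge1$ vertices. For $t\in[0,\infty)^{V(H)}$ let
\[ f(t)=\log\sum_{K\in\cI(H)}\ \prod_{v\in K}(e^{t_v}-1). \]
Let $t^{(v)}$ be obtained from $t$ by setting the coordinates in $N(v)$ to zero. Differentiating shows that $\partial_vf(t)=\exp\big(f(t^{(v)})-f(t)\big)$. Since $N(v)$ is independent, we can sum over $K\cap N(v)$ to get
\[ e^{f(t)}=\sum_{K\in\cI(H-N(v))}\ \prod_{y\in K}(e^{t_y}-1)\cdot\exp\Big(\sum_{x\in N(v)\setminus N(K)}t_x\Big). \]
Hence $f$ is convex as a function of $(t_x)_{x\in N(v)}$, and so
\begin{equation}\label{eq:local}
\log\partial_vf(t)=f(t^{(v)})-f(t)\ge-\sum_{x\in N(v)}t_x\,\partial_xf(t).
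\end{equation}

For $r>0$ define
\[ g(r)=\min_{t\in(0,\infty)^{V(H)}}\Big(f(t)-r\sum_va_v\log t_v\Big). \]
As $f(t)\ge\max_vt_v\ge\frac1m\sum_vt_v$, the minimum is attained, and $g(r)\ge\sum_vra_v(1-\log(mra_v))$. In particular $\liminf_{r\to0}g(r)\ge0$. A minimizer $t$ satisfies $t_v\,\partial_vf(t)=ra_v$ for all $v$, so \eqref{eq:local} gives
\[ -\log t_v\ge-\log(ra_v)-r\sum_{x\in N(v)}a_x. \]
The function $g$ is a minimum of affine functions. It is therefore concave, and $g'(r)=-\sum_va_v\log t_v$ wherever it is differentiable. Thus for almost every $r$,
\[ g'(r)\ge-\sum_va_v\log(ra_v)-2r\sum_{vx\in E(H)}a_va_x. \]
Integrating over $(0,1]$ gives $g(1)\ge\sum_va_v(1-\log a_v)-\sum_{vx\in E(H)}a_va_x$. Now use $f(t)\ge g(1)+\sum_va_v\log t_v$ with every $t_v$ equal to $\log(1+\sigma)$.
\end{proof}

The second lemma is used only at small fugacities. Put
\[ q(H,\sigma)=\sum_{v\in H}\ \sum_{x\in N_H(v)}\phi_v(H,\sigma)\,\phi_x(H,\sigma). \]

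\begin{lemma}\label{lem:small}
Let $H$ be triangle-free and let $K$ be drawn from the hard-core model on $H$ at fugacity $\sigma\ge 0$. Then $q(H,\sigma)\ge 2\E|E(H_K)|/(1+\sigma)^2$.
\end{lemma}

\begin{proof}
Fix $v\in H$. Draw an independent set from the hard-core model on $H_v$ at fugacity $\sigma$; this is the law of $K$ given that $v$ is free. Let $Y$ be the number of vertices of $N_H(v)$ that have no neighbor in this set, and let $M=\E(1+\sigma)^Y\ge1$. Since $N_H(v)$ is independent,
\[ P_H=P_{H_v}\cdot(\sigma+M)\qquad\text{and}\qquad\sum_{x\in N_H(v)}P_{H_x}=P_{H_v}\cdot\E\big[Y(1+\sigma)^{Y-1}\big]. \]
Two increasing functions of $Y$ are positively correlated, so
\[ \sum_{x\in N_H(v)}\phi_x\ge\frac{\E Y}{1+\sigma}\cdot\frac{M}{\sigma+M}\ge\frac{\E Y}{(1+\sigma)^2}. \]
The product $\phi_v\E Y$ is the expected number of edges of $H_K$ at $v$. Multiply by $\phi_v$ and sum over $v$.
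\end{proof}

\subsection{Revealing part of the independent set}

For $\sigma\in[0,\lam]$, form $J=J_\sigma\subseteq I$ by keeping each vertex of $I$ independently with probability $1-\sigma/\lam$. This is the first step of the field dynamics of Chen, Feng, Yin, and Zhang~\cite{CFYZ21}. As $\sigma$ varies it is the negative-fields localization of Chen and Eldan~\cite{CE22}. Both were introduced to study mixing times.

For $A\in\cI(G)$ and $K\in\cI(G_A)$, the probability that $J=A$ and $I\setminus J=K$ is $(\lam-\sigma)^{|A|}\sigma^{|K|}/P_G(\lam)$. This has two consequences.
\begin{description}
\item[Fact 1] $\Pr[J=A]=(\lam-\sigma)^{|A|}P_{G_A}(\sigma)/P_G(\lam)$.
\item[Fact 2] Given $J$, the set $I\setminus J$ follows the hard-core model on $G_J$ at fugacity $\sigma$.
\end{description}
We will study the functions
\[ \Phi(\sigma)=\E\log P_{G_J}(\sigma)\qquad\text{and}\qquad Q(\sigma)=\E q(G_J,\sigma), \]
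which are smooth on $[0,\lam]$ by Fact 1. Since $(G_J)_{I\setminus J}=G_I$, Fact 2 gives
\begin{equation}\label{eq:conserved}
\E\sum_v\phi_v(G_J,\sigma)=u\qquad\text{for all }\sigma\in[0,\lam].
\end{equation}
Let $h(y)=y(1-\log y)$, with $h(0)=0$. This function is concave.

\begin{lemma}\label{lem:derivs}
For any graph $G$ and all $\sigma\in[0,\lam]$,
\[ \Phi'(\sigma)=\E\sum_vh\big(\phi_v(G_J,\sigma)\big)\qquad\text{and}\qquad\Phi''(\sigma)\ge Q(\sigma). \]
\end{lemma}

\begin{proof}
Let $f(H,\sigma)$ be defined for induced subgraphs $H$ of $G$ and smooth in $\sigma$. We suppress $\sigma$ from the notation and write $\phi_x$ for $\phi_x(H)$. We claim that
\begin{equation}\label{eq:generator}
\frac{d}{d\sigma}\E f(G_J)=\E\,(\cL f)(G_J),\quad\text{where}\quad
(\cL f)(H)=\partial_\sigma f(H)+\sum_{x\in H}\phi_x\big(f(H)-f(H_x)\big).
\end{equation}
Indeed, Fact 1 gives $P_G(\lam)\E f(G_J)=\sum_A(\lam-\sigma)^{|A|}P_{G_A}f(G_A)$, and we differentiate the three factors in turn. Marking a vertex $x$ of $A$ and renaming $A\setminus\{x\}$ as $A$, we see that the first factor contributes
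\[ -\sum_A(\lam-\sigma)^{|A|}\sum_{x\in G_A}P_{(G_A)_x}\,f\big((G_A)_x\big), \]
which gives the terms $-\phi_xf(H_x)$. The second factor gives the terms $\phi_xf(H)$, since $P_H'=P_H\sum_x\phi_x$. The third gives $\partial_\sigma f(H)$. This proves \eqref{eq:generator}.

For $f(H)=\log P_H$ we get $\cL f=\sum_x\phi_x-\sum_x\phi_x\log\phi_x$, which is the formula for $\Phi'$.

Next fix $v$ and take $f(H)=h(\phi_v(H))$. If $v\notin H$ then $(\cL f)(H)=0$, so suppose that $v\in H$. For $x\in H$ we have $x\in H_v$ if and only if $v\in H_x$, and in that case $(H_v)_x=(H_x)_v$. The quotient rule therefore gives
\[ \partial_\sigma\phi_v=\sum_{x\in H}\phi_x\big(\phi_v(H_x)-\phi_v\big), \]
and hence
\[ (\cL f)(H)=\sum_{x\in H}\phi_x\Big[h(\phi_v)+h'(\phi_v)\big(\phi_v(H_x)-\phi_v\big)-h\big(\phi_v(H_x)\big)\Big]. \]
Each bracket is non-negative because $h$ is concave. If $x$ is a neighbor of $v$, then $\phi_v(H_x)=0$ and the bracket equals $h(\phi_v)-\phi_vh'(\phi_v)=\phi_v$. Thus $(\cL f)(H)\ge\sum_{x\in N_H(v)}\phi_v\phi_x$. Summing over $v$ gives $\Phi''\ge Q$.
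\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:degree}]
We may assume that $D>0$. At $\sigma=0$ we have $J=I$ and $\phi_v(G_I,0)=1$ for all $v\in G_I$. At $\sigma=\lam$ we have $J=\emptyset$. So Lemma~\ref{lem:derivs} and the concavity of $h$ give
\begin{equation}\label{eq:ends}
\Phi(0)=0,\qquad\Phi'(0)=u,\qquad\Phi'(\lam)\le n\,h(u/n)=u(1+L).
\end{equation}

For $0<\sigma\le\lam$, apply Lemma~\ref{lem:meanfield} to $G_J$ with the weights $a_v=\sigma\phi_v(G_J,\sigma)$, and take expectations. By \eqref{eq:conserved} and Lemma~\ref{lem:derivs},
\[ \Phi(\sigma)\ge\sigma\Phi'(\sigma)-u\sigma\log\frac{\sigma}{\log(1+\sigma)}-\frac{\sigma^2}{2}Q(\sigma). \]
Since $Q\le\Phi''$ and $\log(1+\sigma)\ge\sigma/(1+\sigma/2)$, we obtain
\begin{equation}\label{eq:ode}
\sigma^2\Phi''(\sigma)-2\sigma\Phi'(\sigma)+2\Phi(\sigma)\ge-2u\sigma\log(1+\sigma/2).
\end{equation}
This says that $\Phi(\sigma)/\sigma$ is nearly convex. To use it, define
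\[ R(\sigma)=2\Big(\frac{\Phi(\sigma)}{\sigma}\Big)'=\frac{2\big(\sigma\Phi'(\sigma)-\Phi(\sigma)\big)}{\sigma^2}=\frac{2}{\sigma^2}\int_0^\sigma s\,\Phi''(s)\,ds. \]
Then \eqref{eq:ode} is the statement $R'(\sigma)\ge-4u\,\sigma^{-2}\log(1+\sigma/2)$.

Lemmas~\ref{lem:small} and~\ref{lem:derivs} and Fact 2 give $\Phi''(s)\ge uD/(1+s)^2\ge uD(1-2s)$. As $R(\sigma)$ is a weighted average of $\Phi''$ over $[0,\sigma]$, it follows that $R(\sigma)\ge u(D-2)$ for $\sigma\le\min\{\lam,1/D\}$. Beyond $\sigma=1/D$, the function $R$ can decrease by at most
\[ 4u\int_{1/D}^\infty\frac{\log(1+\sigma/2)}{\sigma^2}\,d\sigma
=2u\Big[2D\log\Big(1+\frac1{2D}\Big)+\log(1+2D)\Big]\le 2u\big(1+\log(1+2D)\big). \]
So $R\ge u\big(D-4-2\log(1+2D)\big)$ throughout $(0,\lam]$. Finally, $\Phi(\sigma)/\sigma\to u$ as $\sigma\to0$ by \eqref{eq:ends}, and so
\[ \Phi'(\lam)=\frac{\Phi(\lam)}{\lam}+\frac\lam2R(\lam)=u+\frac12\int_0^\lam R(\sigma)\,d\sigma+\frac\lam2R(\lam)
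\ge u+\lam u\big(D-4-2\log(1+2D)\big). \]
Comparing this with the last inequality in \eqref{eq:ends} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Let $y=L/\lam$. For all $D\ge0$ we have $2\log(1+2D)\le(D+5)/2$, so Proposition~\ref{prop:degree} gives $D\le2y+13$. Substituting this back into the proposition,
\[ D+1\le y+5+2\log(4y+28)\le y+6\log(7+y), \]
where we used $5+2\log4<4\log7$. Now apply Lemma~\ref{lem:ginibre}.
\end{proof}

\section{Lower bounds on the occupancy fraction}\label{sec:occupancy}

We now integrate Theorem~\ref{thm:key}. At each fugacity we assign to $G$ an effective degree, and we show that this degree can hardly grow with the fugacity. We use repeatedly that for $z,c\ge0$,
\begin{equation}\label{eq:W}
W(e^cz)\le W(z)+c\qquad\text{and}\qquad W(e^cz)\le e^c\,W(z).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For $s>0$ let $L(s)=\log(sn/\avg_G(s))$, and define the \emph{effective degree}
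\[ \Delta(s)=L(s)e^{L(s)}/s,\qquad\text{so that}\qquad L(s)=W(s\Delta(s)). \]
We will show that $\Delta(\lam)\le e^\eta d$.

Suppose first that $s\le d^{-2}$. Each vertex lies in the random independent set with probability at most $s$, so $v$ is free with probability at least $1-(\deg(v)+1)s$. Averaging over $v$ gives $e^{-L(s)}\ge1-(d+1)s$. Since $L\le e^L-1$, we get
\begin{equation}\label{eq:start}
\Delta(s)\le\frac{d+1}{(1-(d+1)s)^2}\le d+O(1)\qquad\text{for }s\le d^{-2}.
\end{equation}

So we may assume that $\lam>d^{-2}$. Write $L=L(s)$ and $\eps=6s\log(7+L/s)$. By \eqref{eq:derivs} and Theorem~\ref{thm:key},
\[ sL'=1-\frac{\var_G(s)}{\avg_G(s)}\le\frac{L+\eps}{1+L+\eps}, \]
and therefore
\begin{equation}\label{eq:drift}
(\log\Delta)'=\frac{1+L}{L}L'-\frac1s\le\frac{\eps}{sL(1+L+\eps)}\le\frac{6\log(7+L/s)}{L(1+L)}.
\end{equation}
The last expression is decreasing in $L$. Let $s_0$ be the least number in $[d^{-2},\lam]$ such that $\Delta>d$ on $(s_0,\lam]$. Either $s_0=d^{-2}$ or $\Delta(s_0)\le d$, so $\Delta(s_0)\le d+O(1)$ by \eqref{eq:start}. On $(s_0,\lam]$ we have $L\ge W(sd)$, so we may replace $L$ by $y=W(sd)$ in the last expression of \eqref{eq:drift}. Integrating, with the substitution $s=ye^y/d$, we find
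\[ \log\frac{\Delta(\lam)}{d}\le O\Big(\frac1d\Big)+\frac6d\int_{W(1/d)}^{w}\frac{e^y}{y}\log(7+de^{-y})\,dy. \]
As $W(1/d)\ge1/(2d)$, the range $y\le1$ contributes $O(\log^2d/d)$ to the right-hand side. For $1\le y\le w$ we have
\[ \frac1y\le\frac{1+w-y}{w}\qquad\text{and}\qquad\log(7+de^{-y})\le(1+w-y)\log(7+de^{-w}). \]
Since $e^w/d=\lam/w$, the range $y\ge1$, if it is present, contributes at most
\[ \frac{6\psi(\lam/w)}{w}\int_0^\infty(1+z)^2e^{-z}\,dz\le\frac{60\,\psi(\lam/w)}{1+w}. \]
This proves that $\Delta(\lam)\le e^\eta d$ for a suitable constant $C$.

By \eqref{eq:W} we now have $L(\lam)\le w+\eta$ and $L(\lam)\le e^\eta w$. The former gives
\[ \avg_G(\lam)=\lam ne^{-L(\lam)}\ge e^{-\eta}\lam ne^{-w}=e^{-\eta}wn/d. \]
The latter shows that the denominator in Theorem~\ref{thm:key} is at most
\[ e^\eta\big(1+w+6\lam\log(7+w/\lam)\big)\le e^\eta(1+w)\big(1+6\psi(\lam/w)\big). \]
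This proves \eqref{eq:general}. Finally, $\lam/w=e^w/d$ increases with $\lam$, and it tends to $c$ when $\lam=c\log d$ with $c>0$ fixed. Hence $\lam=o(\log d)$ implies that $\psi(\lam/w)\to0$ and $(1+w)\eta\to0$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:mean} and~\ref{thm:var}]
The bound on the variance is the case $\lam=1$ of Theorem~\ref{thm:general}. For all $\lam\le1$ we have
\[ w\eta\le\zeta:=C\Big(\frac{W(d)\log^2d}{d}+\psi\Big(\frac{1}{W(d)}\Big)\Big)=O\Big(\frac{\log\log d}{\log d}\Big), \]
and hence
\begin{equation}\label{eq:zeta}
\avg_G(\lam)\ge(W(\lam d)-\zeta)\,n/d\qquad\text{for all }\lam\le1.
\end{equation}
The case $\lam=1$ is the bound on the mean.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tail}]
By \eqref{eq:W} and \eqref{eq:zeta}, $\avg_G(e^{-t})\ge(W(d)-\zeta-t)\,n/d$ for all $t\ge0$. So by \eqref{eq:derivs},
\[ \log\E e^{-\theta|I|}=\log\frac{P_G(e^{-\theta})}{P_G(1)}=-\int_0^\theta\avg_G(e^{-t})\,dt\le-\Big(\theta(W(d)-\zeta)-\frac{\theta^2}{2}\Big)\frac nd. \]
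Now apply Markov's inequality to $e^{-\theta|I|}$.
\end{proof}

\section{Random graphs}\label{sec:random}

In this section we show that Theorems~\ref{thm:mean} and~\ref{thm:var} are sharp. For the mean one could use a random regular graph and the results of Bhatnagar, Sly, and Tetali~\cite{BST16}, as is done in~\cite{DJPR18}. We give a direct argument, which also yields the example for the variance.

Let $d$ be a large integer, let $n=d^5$ and $p=(d-d^{2/3})/n$, and let $G_0$ be the binomial random graph $G(n,p)$. With probability $1-o_d(1)$ it has the following properties.
\begin{enumerate}
\item[(a)] Its maximum degree is at most $d$, and it has at most $n/d$ triangles.
\item[(b)] For every set $J$ of at most $n\log d/(2d)$ vertices, at least $n/(2\sqrt d)$ vertices outside $J$ have no neighbor in $J$.
\item[(c)] Every set of $m\ge n/(4\sqrt d)$ vertices spans $(1\pm d^{-1/8})\,p\binom m2$ edges.
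\end{enumerate}
Indeed, the expected number of triangles is at most $d^3$, and the other claims follow from the Chernoff bound and a union bound. In (a), each degree exceeds $d$ with probability $e^{-\Omega(d^{1/3})}$. In (b), there are $e^{O(n\log^2d/d)}$ sets, and each fails with probability $e^{-\Omega(n/\sqrt d)}$. In (c), there are $e^{O(m\log d)}$ sets of size $m$, and each fails with probability $e^{-\Omega(md^{1/4})}$.

We also need a standard first moment bound (compare~\cite{BHK25}). Let $b(s)=\frac12W(sd)^2+W(sd)$, and note that $sb'(s)=W(sd)$. Put $y=W(snpe^{p/2})\le W(sd)$. Using $-pk^2/2\le y^2/(2p)-yk$, we get
\begin{equation}\label{eq:first}
\E P_{G_0}(s)\le\sum_{k\ge0}\frac{(ns)^k}{k!}e^{-p\binom k2}\le\exp\Big(\frac{y^2}{2p}+nse^{p/2-y}\Big)\le e^{b(s)/p}.
\end{equation}

\begin{prop}\label{prop:sharp}
Let $1\le\lam=o(\log d)$. There is a graph $G_0$ satisfying {\rm(a)--(c)} with a triangle-free induced subgraph $G$ on at least $(1-1/d)n$ vertices such that $\avg_G(\lam)\le(W(\lam d)+o_d(1))\,n/d$.
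\end{prop}

The case $\lam=1$ completes the proof of Theorem~\ref{thm:mean}.

\begin{proof}
Given $G_0$ satisfying (a), obtain $G$ by deleting a vertex from each triangle. Let $w=W(\lam d)$. Integrate the first bound in \eqref{eq:general}, using \eqref{eq:derivs}, the inequality $e^{-\eta}\ge1-\eta$, and the substitution $s=ye^y/d$. This gives
\[ \log P_G(\lam)\ge\frac{|V(G)|}{d}\left(b(\lam)-C\int_0^w\Big((1+y)\frac{\log^2d}{d}+\psi(e^y/d)\Big)dy\right). \]
Here $\int_0^w\psi(e^y/d)\,dy\le\int_0^{\lam/w}\log(7+1/z)\,dz=o_d(1)$. So $\log P_G(\lam)\ge(b(\lam)-\delta)\,n/d$ for some $\delta=o_d(1)$ that depends only on $d$ and $\lam$. We may assume that $\delta\ge d^{-1/4}$.

Let $s=\lam e^{\sqrt\delta}$. By \eqref{eq:first} and Markov's inequality we can choose $G_0$ so that (a)--(c) hold and
\[ \log P_G(s)\le\log P_{G_0}(s)\le b(s)/p+\log d\le(b(s)+\delta)\,n/d. \]
Since $\avg_G$ is increasing, \eqref{eq:derivs} and \eqref{eq:W} give
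\[ \sqrt\delta\cdot\avg_G(\lam)\le\log P_G(s)-\log P_G(\lam)\le\big(\sqrt\delta\,(w+\sqrt\delta)+2\delta\big)\frac nd, \]
and so $\avg_G(\lam)\le(w+3\sqrt\delta)\,n/d$.
\end{proof}

It follows that the variance bound is attained at some fugacity close to $1$. To move this fugacity to exactly $1$, we once more reveal part of the independent set.

\begin{proof}[Proof of sharpness in Theorem~\ref{thm:var}]
Fix $0<\gamma<1/4$ and take $G$ from Proposition~\ref{prop:sharp} at fugacity $e^\gamma$. Using Theorem~\ref{thm:mean} and \eqref{eq:W},
\[ \int_1^{e^\gamma}\var_G(s)\,\frac{ds}{s}=\avg_G(e^\gamma)-\avg_G(1)\le(\gamma+o_d(1))\frac nd. \]
So $\var_G(\lam)\le(1+o_d(1))\,n/d$ for some $\lam\in[1,e^\gamma]$. Draw $I$ at this fugacity and form $J$ as in Section~\ref{sec:variance}, with $\sigma=1$. By Fact 2 and the law of total variance, $\E\var_{G_J}(1)\le\var_G(\lam)$. For large $d$ we also have $\E|J|=(1-1/\lam)\avg_G(\lam)\le\gamma n\log d/d$. Since $2\gamma+1/(1+4\gamma)<1$, Markov's inequality shows that some outcome $J$ satisfies both
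\[ |J|\le\frac{n\log d}{2d}\qquad\text{and}\qquad\var_{G_J}(1)\le(1+4\gamma)\frac nd. \]
By (b), the triangle-free graph $G_J$ has $m\ge n/(2\sqrt d)-n/d\ge n/(4\sqrt d)$ vertices. By (c), its average degree is $d'=(1+o_d(1))\,dm/n$, which tends to infinity with $d$. Hence $\var_{G_J}(1)\le(1+4\gamma+o_d(1))\,m/d'$, and $\gamma$ can be taken arbitrarily small.
\end{proof}

\section{On larger fugacities}\label{sec:large}

The strongest statement one could hope for is that $\avg_G(\lam)\ge(W(\lam d)+o_d(1))\,n/d$ continues to hold up to $\lam=d^{1-\eps}$, for every fixed $\eps>0$. This would double the constant in Shearer's theorem and give $R(3,k)\le(1/2+o(1))k^2/\log k$, matching the lower bound of Hefty, Horn, King, and Pfender~\cite{HHKP25}. We have not been able to prove or disprove it. We can show that the corresponding statement for the variance is false.

\begin{prop}\label{prop:frozen}
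If $d$ is large and $2\le\lam\le d$, then there is a triangle-free graph $G$ of maximum degree at most $d$ with
\[ \var_G(\lam)\le\frac{41\log^2d}{\lam\log\lam}\cdot\frac{|V(G)|}{d}. \]
\end{prop}

\begin{proof}
We plant a large independent set in the random graph $G_0$ of Section~\ref{sec:random}. Fix a set $S$ of $m=\lceil40\log^2d/(p\log\lam)\rceil$ vertices, and let $G_1$ be $G_0$ with the edges inside $S$ removed. Let
\[ B=(1+\lam)^{-m}\sum_{I\in\cI(G_1),\ I\not\subseteq S}\lam^{|I|}. \]
Summing according to $k=|I\setminus S|$, we have
\[ \E B\le\sum_{k\ge1}\frac{(n\lam)^k}{k!}e^{-p\binom k2}\Big(\frac{1+\lam e^{-pk}}{1+\lam}\Big)^m. \]
The function $x\mapsto\log(1+\lam e^{-x})$ is decreasing, with derivative at most $-1/2$ on $[0,\log\lam]$. So the last factor is at most $\exp(-\frac m2\min\{pk,\log\lam\})$. As $pm\ge40\log d$ and $n\lam\le d^6$, a term with $pk\le\log\lam$ is at most $d^{-14k}$. By \eqref{eq:first}, the other terms sum to at most
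\[ \lam^{-m/2}e^{b(\lam)/p}\le\exp\big((b(d)-20\log^2d)/p\big)\le\exp(-16\log^2d/p). \]
Hence we can choose $G_0$ so that (a) holds and $B\le d^{-13}$.

Every triangle of $G_1$ has a vertex outside $S$. Delete one such vertex from each triangle to obtain $G$, and draw $I$ from the hard-core model on $G$ at fugacity $\lam$. Then $\Pr[I\not\subseteq S]\le B$. Given $I\subseteq S$, the size of $I$ is binomial with parameters $m$ and $\lam/(1+\lam)$. Therefore
\[ \var_G(\lam)\le\E\Big(|I|-\frac{m\lam}{1+\lam}\Big)^2\le\frac{m\lam}{(1+\lam)^2}+n^2B\le\frac m\lam+1, \]
which gives the claim because $|V(G)|\ge(1-1/d)n$.
\end{proof}

This limits what can be gained from the variance alone. Let $v_d(\lam)$ be the infimum of $\var_G(\lam)/|V(G)|$ over triangle-free graphs of maximum degree at most $d$. By \eqref{eq:derivs}, every such graph has independence ratio at least $\int_0^\infty v_d(\lam)\,d\lam/\lam$. By Proposition~\ref{prop:frozen}, the range $\log^2d\le\lam\le d$ contributes only $o(1/d)$ to this integral. The graph $K_{d,d}$ shows that $v_d(\lam)\le1/\lam$, so the range $\lam\ge d$ contributes at most $1/d$.

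Theorem~\ref{thm:general} and Proposition~\ref{prop:frozen} place the fugacity at which the bound $(1+o_d(1))\,n/d$ on the variance first fails between $\log d$ and $\log^2d/\log\log d$, up to constant factors. We expect that the upper end is the truth.

\begin{conj}
If $1\le\lam=o(\log^2d/\log\log d)$, then every triangle-free graph $G$ on $n$ vertices with average degree at most $d$ satisfies $\var_G(\lam)\ge(1+o_d(1))\,n/d$.
\end{conj}

\end{document}
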